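\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\begin{abstract}
Paolini and Shelah proved, by three separate constructions, that rigidity and Hopficity are complete co-analytic properties of countable torsion-free abelian groups, and that co-Hopficity is a complete co-analytic property of countable $2$-nilpotent groups. We deduce all three theorems from two short lemmas about one rational vector space with distinguished subspaces. The only outside input is that the well-founded trees form a complete co-analytic set. The proof shows that co-Hopficity is already complete co-analytic for countable abelian groups, which answers the question left open in their paper.
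\end{abstract}

\title[Short Proofs of Anti-Classification Results]{Short Proofs of Anti-Classification Results for Rigid, Hopfian and Co-Hopfian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A group with domain $\omega$ is determined by its multiplication table, and these tables make up a Polish space $\mathrm{Gp}_\omega$. A property of countably infinite groups thereby becomes a subset of $\mathrm{Gp}_\omega$. If the property imposes a Borel condition on all endomorphisms, then this subset is co-analytic. To show that it is \emph{complete} co-analytic is to show, in particular, that no Borel criterion can replace the quantifier over endomorphisms. We are concerned with the following properties.

\begin{definition}\label{def_rigidity}
A group $A$ is called:
\begin{enumerate}[(1)]
\item \emph{Hopfian}, if its surjective endomorphisms are injective;
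\item \emph{co-Hopfian}, if its injective endomorphisms are surjective;
\item \emph{rigid}, if it is abelian and has no automorphisms besides $\pm\id_A$;
\item \emph{endorigid}, if it is abelian and $\mathrm{End}(A)=\Z\cdot\id_A$.
\end{enumerate}
\end{definition}

\begin{question}\label{questions}
\begin{enumerate}[(1)]
\item \textup{(Thomas \cite{thomas})} Do Hopficity and co-Hopficity define complete co-analytic subsets of $\mathrm{Gp}_\omega$?
\item \textup{(Paolini and Shelah \cite[Question~1.8]{PS})} Is co-Hopficity still complete co-analytic when only abelian groups are considered?
\end{enumerate}
\end{question}

Paolini and Shelah \cite{PS} answered (1) positively, with torsion-free abelian groups for Hopficity and $2$-nilpotent groups for co-Hopficity. Pinsky \cite{pinsky} independently settled the Hopfian half of (1), using non-abelian groups. Rigidity is also treated in \cite{PS}, and endorigidity in \cite[Section~5]{PSannals}. Each of the three main theorems of \cite{PS} has its own construction, based on a family of partial maps indexed by a tree and on an analysis of how these maps move finite tuples. The nilpotent construction also depends on \cite[Section~5]{PSannals}.

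We prove these three theorems together, by linear algebra, and answer (2) on the way.

\begin{notation}\label{spaces}
We write $\mathrm{AB}_\omega$, $\mathrm{TFAB}_\omega$ and $\mathrm{NiGp}(2)_\omega$ for the Borel subspaces of $\mathrm{Gp}_\omega$ consisting of the groups which are, respectively, abelian, torsion-free abelian, and nilpotent of class $2$.
\end{notation}

\begin{theorem}\label{th_rigid}
Rigidity defines a complete co-analytic subset of $\mathrm{TFAB}_\omega$.
\end{theorem}

\begin{theorem}\label{th_hopf}
Hopficity defines a complete co-analytic subset of $\mathrm{TFAB}_\omega$.
\end{theorem}

\begin{theorem}\label{th_cohopf}
Co-Hopficity defines a complete co-analytic subset of $\mathrm{NiGp}(2)_\omega$, and also of $\mathrm{AB}_\omega$.
\end{theorem}

Apart from the assertion about $\mathrm{AB}_\omega$, which to our knowledge is new, these are Theorems 1.4--1.6 of \cite{PS}.

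The idea is to take the rational vector space spanned by $\omega$ copies of a tree $T$ and to distinguish countably many subspaces in it. If $T$ is well-founded, only scalars preserve these subspaces. If $T$ has an infinite branch, then the shift along the $\omega$ copies of the branch preserves them, and so does its left inverse. We record each subspace by divisibility by an infinite set of primes, first in a torsion-free group $G_T$ and then in a mixed abelian group $H_T$. The nilpotent group is just the product of $H_T$ with the quaternion group.

For completeness, Section~\ref{sec_torsion} gives a direct proof of the remaining theorem in the introduction of \cite{PS}, which was offered there as a step towards Question~\ref{questions}(2). The other proofs do not use it.

\begin{theorem}\label{th_torsion}
A countable reduced co-Hopfian abelian group has finite primary components, and it embeds into their direct product.
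\end{theorem}

The closest precedent for our argument is Riggs's proof that indecomposability is complete co-analytic in $\mathrm{TFAB}_\omega$ \cite{riggs}. There, as here, a branch produces a direct summand, and a branch is recovered from the fact that the coefficient of a node is the sum of the coefficients of its successors. Making subgroups fully invariant through divisibility is classical \cite[\S88]{fuchs}. Coding by primes attached to vertices and edges is used by Hjorth \cite{hjorth} and by Downey and Montalb\'an \cite{DM}, and Laskowski and Ulrich \cite{LU} pass through groups with distinguished subgroups to prove the Borel completeness of $\mathrm{TFAB}_\omega$. Our mixed groups lie between a direct sum and a direct product of finite $p$-groups, as Theorem~\ref{th_torsion} suggests they should. Non-co-Hopfian groups of this form were already known; see the discussion in \cite{CDK}. What we add is the configuration of Definition~\ref{def_V}, which serves for all the properties at once, and its transfer to mixed groups in Section~\ref{sec_cohopf}.

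\section{Notations and preliminaries}

\subsection{General notations}
``Almost all'' means ``all but finitely many''. Linear maps are $\Q$-linear unless another field is named. For $t\in\omega^{<\omega}$, we write $|t|$ for the length of $t$, and if $t\neq\emptyset$ we write $t^-$ for $t$ with its last entry removed. The $p$-primary component of an abelian group $A$ is $\Tor_p(A)$.

A co-analytic subset of a standard Borel space is \emph{complete} if every co-analytic subset of a standard Borel space is its preimage under some Borel map.

\subsection{Trees}
A \emph{tree} is a set $T\subseteq\omega^{<\omega}$ closed under initial segments. It \emph{has $\omega$ levels} if it contains sequences of every finite length. An \emph{infinite branch} of $T$ is a $b\in\omega^\omega$ with $b{\restriction}n\in T$ for all $n$, and $T$ is \emph{well-founded} if it has no infinite branch. The trees form a closed subspace of $2^{\omega^{<\omega}}$.

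\begin{fact}[{\cite[Theorem~27.1]{kechris}}]\label{fact_WF}
The set of well-founded trees is complete co-analytic in the space of trees.
\end{fact}

\subsection{Groups}
Each property in Definition~\ref{def_rigidity} says that every $f\in\omega^\omega$ satisfies a condition which is Borel in $f$ and the multiplication table. So these properties are co-analytic. For completeness of these sets we use the following form of Fact~\ref{fact_WF}.

\begin{observation}\label{reduction}
Let $\mathcal X$ be one of the spaces of Notation~\ref{spaces}, and let $\mathcal P$ be an isomorphism-invariant property which is co-analytic in $\mathcal X$. Let $A$ be a countable group in which each element $a$ is assigned a finite set $\supp(a)\subseteq\omega^{<\omega}$. Suppose that, for every tree $T$ with $\omega$ levels:
\begin{enumerate}[(a)]
\item $A_T=\{a\in A:\supp(a)\subseteq T\}$ is a subgroup isomorphic to a member of $\mathcal X$;
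\item $A_T$ has $\mathcal P$ if and only if $T$ is well-founded.
\end{enumerate}
Then $\mathcal P$ is complete co-analytic in $\mathcal X$.
\end{observation}

\begin{proof}
Given any tree $T$, let $T'$ be obtained by adding all strictly decreasing finite sequences. Then $T'$ has $\omega$ levels and the same infinite branches as $T$. Fix an enumeration of $A$, list $A_{T'}$ in the induced order, and use this list to move its group structure to $\omega$. Each entry of the resulting table is determined by finitely many questions of the form ``is $t\in T$?''. So we have a continuous reduction of the well-founded trees to $\mathcal P$.
\end{proof}

\section{The rigidity and Hopfian problems for countable $\mathrm{TFAB}$}\label{sec_TFAB}

\begin{hypothesis}
In this section and the next, $T$ is a tree with $\omega$ levels.
\end{hypothesis}

\begin{definition}\label{def_V}
\begin{enumerate}[(1)]
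\item $V$ is the $\Q$-vector space with basis $(e_{i,t}: i<\omega,\ t\in\omega^{<\omega})$, and $F$ is the subgroup generated by this basis.
\item For $v\in V$, $\supp(v)$ is the set of $t$ such that some $e_{i,t}$ has non-zero coefficient in $v$. We let $V_T=\{v\in V:\supp(v)\subseteq T\}$.
\item $d:V\to V$ is the linear map with $d(e_{i,\emptyset})=0$ and $d(e_{i,t})=e_{i,t^-}$ for $t\neq\emptyset$.
\item We define the following subspaces of $V$, where $n<\omega$:
\begin{align*}
L_n&=\operatorname{span}\{e_{i,t}: i<\omega,\ |t|=n\},\\
E_n&=\{v-d(v): v\in L_{n+1}\},\\
N&=\operatorname{span}\{e_{i,s}-e_{i,t}: i<\omega,\ |s|=|t|\}.
\end{align*}
\item $\cU$ is the countable family consisting of all the $L_n$, all the $E_n$, and all the subspaces $\Q a$ with $a\in N$. In particular $\{0\}\in\cU$.
\end{enumerate}
\end{definition}

The next two lemmas contain everything that we need to know about trees.

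\begin{lemma}\label{scalar}
Suppose that $T$ is well-founded, and let $\varphi:V_T\to V_T$ be a linear map with $\varphi(U\cap V_T)\subseteq U$ for all $U\in\cU$. Then $\varphi$ is multiplication by a rational number.
\end{lemma}

\begin{proof}
Every non-zero vector of $N\cap V_T$ is an eigenvector of $\varphi$, so $\varphi$ acts on this subspace as a single scalar $q$. The map $\psi=\varphi-q\cdot\id$ satisfies the same hypothesis as $\varphi$ and vanishes on $N\cap V_T$. We show that $\psi=0$.

Fix $i<\omega$. For each $n$, choose $t\in T$ of length $n$ and put
\[a_n=\psi(e_{i,t})\in L_n\cap V_T.\]
This does not depend on the choice of $t$, because $\psi$ vanishes on $N\cap V_T$. Taking $t\in T$ of length $n+1$, we get
\[a_{n+1}-a_n=\psi(e_{i,t}-e_{i,t^-})\in E_n.\]
So $a_{n+1}-a_n=v-d(v)$ for some $v\in L_{n+1}$. Comparing components in $L_{n+1}$ and $L_n$ gives $a_n=d(a_{n+1})$. Hence every node in $\supp(a_n)$ has an immediate successor in $\supp(a_{n+1})\subseteq T$. If some $a_n$ were non-zero, following such successors would produce an infinite branch of $T$. Thus all $a_n$ vanish, and as $i$ was arbitrary, $\psi=0$.
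\end{proof}

\begin{lemma}\label{shift}
Suppose that $T$ has an infinite branch. Then there are linear maps $\sigma,\tau:V\to V$ such that:
\begin{enumerate}[(1)]
\item $\sigma$ and $\tau$ map each of $F$, $V_T$ and the members of $\cU$ into itself;
\item $\tau\sigma=\id$ and $\tau(e_{0,\emptyset})=0$; in particular, $e_{0,\emptyset}\notin\sigma(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be an infinite branch. Put $b_{i,n}=e_{i,b{\restriction}n}$ for $i<\omega$, and $b_{-1,n}=0$. For $|t|=n$ define
\[\sigma(e_{i,t})=(e_{i,t}-b_{i,n})+b_{i+1,n},\qquad
\tau(e_{i,t})=(e_{i,t}-b_{i,n})+b_{i-1,n}.\]
Both maps preserve $F$, $V_T$ and each $L_n$. They commute with $d$, since $d(b_{i,n+1})=b_{i,n}$, so they preserve each $E_n$. They fix $N$ pointwise, so they preserve the other members of $\cU$. Finally, $V$ is spanned by $N$ and the $b_{i,n}$, and for $i<\omega$ we have $\sigma(b_{i,n})=b_{i+1,n}$ and $\tau(b_{i,n})=b_{i-1,n}$. As $e_{0,\emptyset}=b_{0,0}$, this gives (2).
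\end{proof}

\begin{definition}\label{def_G}
Partition the odd primes into infinite sets $(\PP_U:U\in\cU)$, and define the following subgroups of $V$:
\[G=F+\sum_{U\in\cU}\ \sum_{p\in\PP_U}\tfrac1p(F\cap U),\qquad G_T=G\cap V_T.\]
\end{definition}

Note that $G$ does not depend on $T$, that $G_T$ spans $V_T$, and that $pG_T=G_T\cap pG$ for every prime $p$.

\begin{lemma}\label{divisibility}
Let $g\in G$ and $U\in\cU$. Then $g\in U$ if and only if $g\in pG$ for almost all $p\in\PP_U$.
\end{lemma}

\begin{proof}
If $p\nmid m$, then $g\in pG$ is equivalent to $mg\in pG$. So we may replace $g$ by a positive multiple and assume that $g\in F$. If $g\in U$, then $g\in pG$ for all $p\in\PP_U$, by definition.

For the converse, observe that $U$ is the kernel of a linear map $\theta:V\to V$ with $\theta(F)\subseteq F$. Indeed, let $\pi_n$ be the projection of $V=\bigoplus_k L_k$ onto $L_n$. For $U=L_n$ take $\id-\pi_n$, for $U=E_n$ take $\id-(\id-d)\pi_{n+1}$, and for $U=\{0\}$ take $\id$. Any other $U$ is $\Q a$ for some $a\in F$ with a non-zero coordinate $a_x$, and we take $v\mapsto a_xv-v_xa$.

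Now let $g\notin U$. A suitable coordinate of $\theta$ is a linear map $\lambda:V\to\Q$ with $\lambda(F)\subseteq\Z$, $\lambda(U)=0$ and $\lambda(g)\neq0$. Let $p\in\PP_U$. Since $\lambda$ kills $\frac1p(F\cap U)$, every element of $\lambda(G)$ has denominator prime to $p$. So $g\in pG$ implies that $p$ divides the non-zero integer $\lambda(g)$, and this happens for only finitely many members of the infinite set $\PP_U$.
\end{proof}

\begin{theorem}\label{main_G}
\begin{enumerate}[(1)]
\item If $T$ is well-founded, then $G_T$ is endorigid, and hence rigid and Hopfian.
\item If $T$ has an infinite branch, then $G_T$ is neither rigid nor Hopfian.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) An endomorphism $f$ of $G_T$ maps each $pG_T$ into itself. By Lemma~\ref{divisibility}, it therefore maps $G_T\cap U$ into $U$ for all $U\in\cU$. So Lemma~\ref{scalar} applies to the linear extension of $f$ to $V_T$, and $f$ is multiplication by some $q\in\Q$. The coordinates of elements of $G$ have square-free denominators, and $q^2e_{0,\emptyset}=f^2(e_{0,\emptyset})\in G$. Hence $q\in\Z$. Thus $\mathrm{End}(G_T)\cong\Z$, so the only automorphisms are $\pm\id$, and every non-zero endomorphism is injective.

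(2) The maps $\sigma,\tau$ of Lemma~\ref{shift} preserve $G$ and $G_T$. On $G_T$ the map $\tau$ is surjective, since $\tau\sigma=\id$, but it kills $e_{0,\emptyset}$. So $G_T$ is not Hopfian. Moreover $\sigma\tau$ is an idempotent endomorphism of $G_T$ other than $0$ and $\id$. So $\id-2\sigma\tau$, whose square is $\id$, is an automorphism of $G_T$ other than $\pm\id$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th_rigid} and~\ref{th_hopf}]
Apply Observation~\ref{reduction} to $A=G$, using Theorem~\ref{main_G}.
\end{proof}

The idempotent $\sigma\tau$ shows that the same reduction works for endorigidity and indecomposability. This recovers the corresponding results of \cite{PSannals} and \cite{riggs}.

\section{The co-Hopfian problem for countable abelian and $2$-nilpotent groups}\label{sec_cohopf}

In this section $p$ ranges over the odd primes.

\begin{definition}\label{def_K}
Fix an enumeration $(g_j:j<\omega)$ of $G$. Let $K_p$ be the subgroup of $G/pG$ generated by the cosets $g_j+pG$ with $j<p$. It is a finite $\mathbb F_p$-vector space. Put
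\[P=\prod_pK_p,\qquad K=\bigoplus_pK_p.\]
\end{definition}

Multiplication by a positive integer is bijective on almost all $K_p$. Hence $P/K$ is a $\Q$-vector space and $K$ is the torsion subgroup of $P$.

For $g\in G$ we have $g+pG\in K_p$ for almost all $p$, so the sequence $(g+pG)_p$ determines an element $\iota(g)\in P/K$. The homomorphism $\iota$ is injective, by Lemma~\ref{divisibility} for $U=\{0\}$. It therefore extends uniquely to an injective linear map $\iota:V\to P/K$.

\begin{definition}\label{def_H}
Let $H=\{h\in P:h+K\in\iota(V)\}$, and define $\rho:H\to V$ by $\iota(\rho(h))=h+K$. We let $H_T=\rho^{-1}(V_T)$.
\end{definition}

Thus $H$ is countable and does not depend on $T$. The torsion subgroup of $H_T$ is $K$, and $\rho$ induces an isomorphism $H_T/K\cong V_T$.

\begin{lemma}\label{divisibility_H}
\begin{enumerate}[(1)]
\item $2H_T=H_T$.
\item Let $h\in H_T$ and $U\in\cU$. Then $\rho(h)\in U$ if and only if $h\in pH_T$ for almost all $p\in\PP_U$.
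\end{enumerate}
\end{lemma}

\begin{proof}
The group $P/H_T\cong(P/K)/\iota(V_T)$ is torsion-free, so $mH_T=H_T\cap mP$ for all $m\geq1$. This gives (1), since $2P=P$. It also shows that $h\in pH_T$ if and only if the coordinate $h_p$ is $0$.

Choose $m\geq1$ such that $g=m\rho(h)$ lies in $G$. For almost all $p$ we have $p\nmid m$ and $mh_p=g+pG$, and for these $p$ the conditions $h_p=0$ and $g\in pG$ are equivalent. Now (2) follows from Lemma~\ref{divisibility}.
\end{proof}

\begin{theorem}\label{main_H}
The group $H_T$ is co-Hopfian if and only if $T$ is well-founded.
\end{theorem}

\begin{proof}
Suppose that $T$ is well-founded, and let $f$ be an injective endomorphism of $H_T$. It maps each finite group $K_p=\Tor_p(H_T)$ into itself, hence onto itself. So $f(K)=K$, and $f$ induces an additive, hence linear, map $\varphi:V_T\to V_T$ with $\varphi\rho=\rho f$. By Lemma~\ref{divisibility_H}(2), $\varphi(U\cap V_T)\subseteq U$ for all $U\in\cU$. By Lemma~\ref{scalar}, $\varphi$ is a scalar. This scalar is non-zero, since $f$ sends elements of infinite order to elements of infinite order. So $f$ is surjective both on $K$ and modulo $K$, and hence is surjective.

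Suppose now that $T$ has an infinite branch, and take $\sigma,\tau$ from Lemma~\ref{shift}. Both preserve $G$ and $\tau\sigma=\id$, so $\sigma$ induces an injective endomorphism $\sigma_p$ of $G/pG$. An isomorphism between two subspaces of a finite-dimensional vector space extends to an automorphism of the whole space. So we can choose $\alpha_p\in\mathrm{Aut}(K_p)$ agreeing with $\sigma_p$ on $K_p\cap\sigma_p^{-1}(K_p)$. Let $\alpha=\prod_p\alpha_p\in\mathrm{Aut}(P)$, and let $\bar\alpha$ be the induced linear map of $P/K$.

Given $g\in G$, for almost all $p$ both $g+pG$ and $\sigma(g)+pG$ lie in $K_p$, and then $\alpha_p$ sends the former to the latter. Hence $\bar\alpha\iota=\iota\sigma$ on $G$, and so on $V$ by linearity. As $\sigma(V_T)\subseteq V_T$, the map $\alpha$ restricts to an injective endomorphism of $H_T$ satisfying $\rho\alpha=\sigma\rho$. This endomorphism is not surjective, because $e_{0,\emptyset}\in V_T\setminus\sigma(V_T)$.
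\end{proof}

\begin{corollary}\label{main_nil}
Let $Q_8$ be the quaternion group. Then $H_T\times Q_8$ is nilpotent of class exactly $2$, and it is co-Hopfian if and only if $T$ is well-founded.
\end{corollary}

\begin{proof}
The group $Q_8$ has class $2$ and exponent $4$. The group $H_T$ is abelian and $2$-divisible, and has no element of order $2$. So all homomorphisms between $H_T$ and $Q_8$, in either direction, are trivial, and every endomorphism of the product acts on the two factors separately. Since $Q_8$ is finite, the product is co-Hopfian exactly when $H_T$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_cohopf}]
Apply Observation~\ref{reduction} to $A=H$ and to $A=H\times Q_8$, assigning the set $\supp(\rho(h))$ to $h$ and to $(h,x)$. Condition (b) holds by Theorem~\ref{main_H} and Corollary~\ref{main_nil}.
\end{proof}

\section{The torsion of countable co-Hopfian abelian groups}\label{sec_torsion}

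We follow the outline of \cite[Section~6]{PS}. In particular, the use of an endomorphism of the form $\id-f$ comes from \cite{PSisrael}. In place of the results quoted in \cite{PS} from that paper, we need only a textbook fact.

\begin{fact}[{\cite[\S27]{fuchs}}]\label{kulikov}
A non-zero reduced abelian $p$-group has a non-zero finite cyclic direct summand. A finite pure subgroup of an abelian group is a direct summand.
\end{fact}

\begin{lemma}\label{finite_torsion}
Let $A=\{a_j:j<\omega\}$ be a reduced abelian group, and let $p$ be a prime with $\Tor_p(A)$ infinite. Then $A$ is not co-Hopfian.
\end{lemma}

\begin{proof}
Put $A_0=A$. As primary components are pure, Fact~\ref{kulikov} lets us write successively $A_k=C_k\oplus A_{k+1}$, with $C_k$ a non-zero finite cyclic $p$-group. Projecting onto $C_k$ and embedding $C_k$ in the Pr\"ufer group, we obtain homomorphisms $\chi_k:A\to\Z(p^\infty)$ such that $\chi_k$ is injective on $C_k$, vanishes on $C_l$ for $l\neq k$, and has image of order $|C_k|$. Passing to a subsequence, we may assume that $|C_k|$ is non-decreasing.

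Divide $\omega$ into consecutive intervals $I_n$ of size $n+1$. Fix $n$, and for $k\in I_n$ let $x_k=(\chi_k(a_j))_{j<n}\in\Z(p^\infty)^n$. These $n+1$ elements generate a finite group $M$ with $|M/pM|=|\{x\in M:px=0\}|\leq p^n$. So they are linearly dependent over $\mathbb F_p$ modulo $pM$. As the $px_k$ generate $pM$, there is a relation $\sum_{k\in I_n}c_kx_k=0$ with integer coefficients in which some $c_{k(n)}$ is prime to $p$.

Put $B_n=C_{k(n)}$ and $f_n=\sum_{k\in I_n}c_k\chi_k$. Then $f_n$ kills $a_j$ for $j<n$, kills $B_m$ for $m\neq n$, and is injective on $B_n$. Its image is a cyclic $p$-group of order at most $|B_{n+1}|$, so after composing with an embedding we may regard $f_n$ as a map $A\to B_{n+1}$. The sum $f=\sum_nf_n$ is finite at each element of $A$. It defines an endomorphism of $A$ with image in $B=\bigoplus_nB_n$, which maps each $B_n$ injectively into $B_{n+1}$.

Suppose that $a\neq0$ and $a-f(a)\in B_0$. Then $a\in B$. If the first and last non-zero coordinates of $a$ are in $B_m$ and $B_n$, then $a-f(a)$ has non-zero coordinates in $B_m$ and $B_{n+1}$, a contradiction. So $\id-f$ is injective and its image meets $B_0$ only in $0$.
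\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_torsion}]
Let $A$ be such a group. For each prime $p$, $\Tor_p(A)$ is finite by Lemma~\ref{finite_torsion}, so $A=\Tor_p(A)\oplus R_p$ for some $R_p$, by Fact~\ref{kulikov}. The endomorphism which is the identity on $\Tor_p(A)$ and multiplication by $p$ on $R_p$ is injective. Hence it is surjective, and $pR_p=R_p$.

The projections give a homomorphism $A\to\prod_p\Tor_p(A)$ with kernel $R=\bigcap_pR_p$. Given $a\in R$ and a prime $p$, write $a=pb$ with $b\in R_p$. For each prime $q\neq p$ the quotient $A/R_q$ is a $q$-group, so $b\in R_q$ as well. Thus $R$ is divisible, and $R=0$ because $A$ is reduced.
\end{proof}

\end{document}
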